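\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\wth}{\widetilde{\mathbf{h}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Decomposition of quantum graphs on antitrees]
{A Short Proof of the Decomposition Theorem\\ for Quantum Graphs on Antitrees}
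\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kostenko and Nicolussi that the
Kirchhoff Laplacian on a radially symmetric antitree is an orthogonal sum of
Sturm--Liouville operators. Between two consecutive spheres, a function on the
antitree is a matrix-valued function of one variable. Multiplying this matrix
on both sides by suitable constant matrices turns the Kirchhoff conditions into
the boundary conditions of all the summands at once.

The sphere numbers and the edge lengths are arbitrary. We also deduce the volume
criterion for self-adjointness and the description of the self-adjoint
extensions, and we identify the Friedrichs extension.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{sec:intro}

The subject of this note is the \emph{Kirchhoff Laplacian on a radially
symmetric antitree}. Antitrees are best known as a source of examples for
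discrete Laplacians (see \cite{woj,brke}). Their metric counterparts were
analyzed by Kostenko and Nicolussi \cite{kn}, whose central result
\cite[Theorem 3.5]{kn} splits the Laplacian into explicit one-dimensional
operators. Their self-adjointness theorem \cite[Theorem 4.1]{kn} and their
subsequent spectral analysis rest on this splitting. Our aim is to prove these
two theorems, in full generality, by a simpler argument.

We first fix the setting.

\begin{definition}
Let $S_0=\{o\},S_1,S_2,\dots$ be disjoint nonempty finite sets. The
\emph{antitree} with \emph{spheres} $S_n$ is the simple graph on
$\bigcup_{n\ge0}S_n$ in which two vertices are adjacent exactly when they lie
in consecutive spheres. We call $o$ the \emph{root} and $s_n=\#S_n$ the
\emph{sphere numbers}.
\end{definition}

Replacing the edges by intervals gives a metric antitree $\cA$. The following
assumption is in force throughout.

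\begin{hypothesis}
The antitree $\cA$ is \emph{radially symmetric}: the length of an edge from
$S_n$ to $S_{n+1}$ is a number $\ell_n\in(0,\infty)$ depending only on $n$.
\end{hypothesis}

We write $|x|$ for the distance from $x\in\cA$ to the root and put
\[
t_n=\sum_{k<n}\ell_k,\qquad I_n=[t_n,t_{n+1}),\qquad
\cL=\sum_{n\ge0}\ell_n,\qquad \mu(t)=s_ns_{n+1}\ \text{ for } t\in I_n.
\]
The total length of the edges is then
\[
\vol(\cA)=\sum_{n\ge0}s_ns_{n+1}\ell_n=\int_0^\cL\mu(t)\,dt.
\]

Reductions to one dimension were developed for radial metric trees by Naimark
and Solomyak \cite{ns} and by Carlson \cite{car}. Breuer and Keller \cite{brke}
obtained one for a class of discrete graphs that includes antitrees. For metric
antitrees we know of two proofs. The one in \cite{kn} constructs three families
of subspaces and computes the projections onto them. It then shows, family by
family, that the projections preserve the operator domain, and identifies the
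restrictions. Breuer and Levi \cite{bl} treat the wider class of family
preserving graphs by subdividing edges and lifting the decomposition of
\cite{brke}. They assume $\inf_n\ell_n>0$ and impose a Dirichlet condition at
the root.

Let us describe our argument and the layout of the note. We transform the vertex
conditions themselves, so that no projection has to be computed or tested. On
$I_n$, a function on $\cA$ is an $s_n\times s_{n+1}$ matrix function $F_n$. In
Section~\ref{sec:coord} we substitute
\[
F_n=Q_n\begin{pmatrix}u&v_{n+1}^\top\\ v_n&w_n\end{pmatrix}Q_{n+1}^\top,
\]
where $Q_n$ is a multiple of an orthogonal matrix with first column
$(1,\dots,1)^\top$. The Kirchhoff conditions on a whole sphere are three matrix
equations involving only this vector, and the substitution replaces it by
$(1,0,\dots,0)^\top$. The equations then split into separate conditions on $u$,
$v_n$ and $w_n$, which is the decomposition (Theorem~\ref{th:decomp}). In
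Section~\ref{sec:sa} we deduce that the minimal Laplacian is self-adjoint
exactly when $\vol(\cA)=\infty$, and we list its self-adjoint extensions
otherwise (Theorem~\ref{th:sa}). Only textbook operator theory and
Sturm--Liouville theory are used without proof.

The ingredients have precedents. The encoding of functions by arrays, the
subspaces and the one-dimensional operators are those of \cite{kn}. So is the
use of a product basis: the Fourier vectors there amount to a complex choice of
$Q_n$. Decoupling vertex conditions by a constant unitary matrix that mixes
edges of equal length is a known device; see \cite{el} for radial trees and also
\cite{del}. The four blocks above are the mean, the row and column effects, and
the interaction of the classical two-way analysis of variance. Our contribution
is the observation that, once the vertex conditions are written one sphere at a
time, a single computation yields the whole theorem.

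\section{Coordinates in $L^2(\cA)$}\label{sec:coord}

\subsection{The substitution}

Number the vertices in each sphere. For $f\in L^2(\cA)$ and $t\in I_n$, let
$F_n(t)$ be the $s_n\times s_{n+1}$ matrix whose $(i,j)$ entry is the value of
$f$ at the point $|x|=t$ of the edge from the $i$-th vertex of $S_n$ to the
$j$-th vertex of $S_{n+1}$. With the Hilbert--Schmidt norm on matrices,
\[
\|f\|^2=\sum_{n\ge0}\int_{I_n}\|F_n(t)\|^2\,dt.
\]

Let $\one=(1,\dots,1)^\top$ and $\e=(1,0,\dots,0)^\top$, with sizes determined
by the context. Complete $\one$ to an orthogonal basis of $\mathbb{R}^{s_n}$
consisting of vectors of length $\sqrt{s_n}$, and let $Q_n$ be the matrix with
these columns. Then
\begin{equation}\label{eq:Q}
Q_n^\top Q_n=s_n\,\mathrm{Id},\qquad Q_n\e=\one,\qquad Q_n^\top\one=s_n\e.
\end{equation}
Define $G_n$ and its blocks by
\begin{equation}\label{eq:G}
F_n=Q_nG_nQ_{n+1}^\top,\qquad
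G_n=\begin{pmatrix}u&v_{n+1}^\top\\ v_n&w_n\end{pmatrix}\quad\text{on } I_n,
\end{equation}
where the upper left block is $1\times1$. Thus $u$ is a scalar function on
$[0,\cL)$, and $w_n$ is an $(s_n-1)\times(s_{n+1}-1)$ matrix function on $I_n$.
The function $v_n$ takes values in $\C^{s_n-1}$ and is defined on
$J_n:=I_{n-1}\cup I_n$. It is read from the first row of $G_{n-1}$ on $I_{n-1}$
and from the first column of $G_n$ on $I_n$. Blocks of size zero, such as $v_0$
and $w_0$, are omitted, together with all conditions on them.

We record two consequences of \eqref{eq:Q} and \eqref{eq:G}. First, if
$a,b\in\C^{s_n}$ are related by $a=Q_nb$, then at any given point
\begin{equation}\label{eq:values}
F_n=a\one^\top\iff G_n=b\,\e^\top,\qquad
F_{n-1}^\top=a\one^\top\iff G_{n-1}^\top=b\,\e^\top,
\end{equation}
because $Q_n(b\,\e^\top)Q_{n\pm1}^\top=a\one^\top$. Second,
\begin{equation}\label{eq:sums}
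F_n\one=s_{n+1}Q_nG_n\e,\qquad
F_{n-1}^\top\one=s_{n-1}Q_nG_{n-1}^\top\e.
\end{equation}
In particular, $\one^\top F_n\one=s_ns_{n+1}u$, so $u$ is the \emph{spherical
mean} of $f$:
\begin{equation}\label{eq:mean}
u(t)=\frac{1}{\mu(t)}\sum_{|x|=t}f(x)\qquad\text{for a.e. } t\in(0,\cL).
\end{equation}

\subsection{The subspaces}

In matrix notation, the subspaces of $L^2(\cA)$ introduced in \cite{kn} are as
follows, with $n\ge1$.
\begin{itemize}
\item $f\in\cF_{\sym}$ if every $F_k(t)$ is a multiple of $\one\one^\top$.
\item $f\in\cF_n^0$ if $F_n\one=0$, $F_n^\top\one=0$, and all other $F_k$
vanish.
\item $f\in\cF_n$ if $F_{n-1}^\top=a\one^\top$ on $I_{n-1}$ and
$F_n=a\one^\top$ on $I_n$ for some function $a\colon J_n\to\C^{s_n}$ with
$\one^\top a=0$, and all other $F_k$ vanish.
\end{itemize}

\begin{lemma}\label{lem:U}
The map $U\colon f\mapsto\big(u,(w_n)_{n\ge1},(v_n)_{n\ge1}\big)$ is unitary
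from $L^2(\cA)$ onto
\[
L^2([0,\cL);\mu)\oplus\bigoplus_{n\ge1}L^2(I_n;\mu)^{(s_n-1)(s_{n+1}-1)}
\oplus\bigoplus_{n\ge1}L^2(J_n;\mu)^{s_n-1}.
\]
It maps $\cF_{\sym}$, $\cF_n^0$ and $\cF_n$ onto the summands containing $u$,
$w_n$ and $v_n$, respectively. In particular,
\begin{equation}\label{eq:L2}
L^2(\cA)=\cF_{\sym}\oplus\bigoplus_{n\ge1}\cF_n^0\oplus\bigoplus_{n\ge1}\cF_n.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $s_n^{-1/2}Q_n$ are orthogonal. Hence $F_n\mapsto G_n$ is bijective
and $\|F_n(t)\|^2=\mu(t)\|G_n(t)\|^2$. Since $Uf$ lists every entry of every
$G_n$ exactly once, $U$ is unitary.

By \eqref{eq:values}, $F_k=c\one\one^\top$ means $G_k=c\,\e\e^\top$, which
identifies $U\cF_{\sym}$. By \eqref{eq:sums}, $F_n\one$ and $F_n^\top\one$
vanish exactly when the first column and the first row of $G_n$ do, which
identifies $U\cF_n^0$. Finally, in \eqref{eq:values} we have
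$\one^\top a=s_n\e^\top b$. So $\one^\top a=0$ exactly when the first entry of
$b$ vanishes, which identifies $U\cF_n$.
\end{proof}

\section{Reduction of the Kirchhoff Laplacian}\label{sec:red}

\subsection{The operators}

The \emph{pre-minimal Kirchhoff Laplacian} $\bH_0$ acts as $f\mapsto-f''$ on
each edge. Its domain consists of the functions that are $H^2$ on each edge,
vanish on all but finitely many edges, and satisfy the \emph{Kirchhoff
conditions}: at every vertex, $f$ is continuous and its derivatives in the
directions leaving the vertex add up to zero. The \emph{minimal Kirchhoff
Laplacian} is the closure $\bH=\overline{\bH_0}$.

The one-dimensional operators act as $y\mapsto-y''$ on each interval $I_k$ on
which they live, and their domains consist of functions that are $H^2$ on each
such interval. At a junction $t_n$, $n\ge1$, they use the matching conditions
\begin{equation}\label{eq:match}
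y(t_n-)=y(t_n+),\qquad s_{n-1}\,y'(t_n-)=s_{n+1}\,y'(t_n+).
\end{equation}
There are three types.
\begin{itemize}
\item $\rH_0$ acts in $L^2([0,\cL);\mu)$ on functions with compact support in
$[0,\cL)$ that satisfy $y'(0)=0$ and \eqref{eq:match} for all $n\ge1$. We put
$\rH=\overline{\rH_0}$.
\item $\rh_n$ acts in $L^2(I_n;\mu)$ on functions that vanish at $t_n$ and
$t_{n+1}$. The weight is constant here, so dropping it gives a unitarily
equivalent operator.
\item $\wth_n$ acts in $L^2(J_n;\mu)$ on functions that vanish at $t_{n-1}$ and
$t_{n+1}$ and satisfy \eqref{eq:match} at $t_n$.
\end{itemize}
Condition \eqref{eq:match} says that $y$ and $\mu y'$ are continuous at $t_n$.
So all three are realizations of the Sturm--Liouville expression
$\tau y=-\mu^{-1}(\mu y')'$. The operators $\rh_n$ and $\wth_n$ are regular
Sturm--Liouville operators with Dirichlet conditions, and hence are self-adjoint
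(see \cite{wei}).

\subsection{The decomposition theorem}

We write $T^{\oplus m}$ for the orthogonal sum of $m$ copies of an operator $T$.

\begin{theorem}[{\cite[Theorem 3.5]{kn}}]\label{th:decomp}
For every radially symmetric antitree, each subspace in \eqref{eq:L2} reduces
$\bH$, and
\begin{equation}\label{eq:decomp}
U\bH U^{-1}=\rH\oplus\bigoplus_{n\ge1}\rh_n^{\oplus(s_n-1)(s_{n+1}-1)}
\oplus\bigoplus_{n\ge1}\wth_n^{\oplus(s_n-1)}.
\end{equation}
\end{theorem}

\begin{proof}
The matrices $Q_n$ are constant and invertible. Hence the substitution
\eqref{eq:G} commutes with differentiation, and $F_n$ is $H^2$ (or zero) exactly
when $G_n$ is. Let $f$ be $H^2$ on each edge. We rewrite the Kirchhoff
conditions in terms of $Uf$.

Let $n\ge1$. The edges at the $i$-th vertex of $S_n$ correspond to the $i$-th
rows of $F_{n-1}^\top$ and $F_n$. So the Kirchhoff conditions hold on all of
$S_n$ if and only if, for some vector $a\in\C^{s_n}$ of vertex values,
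\begin{equation}\label{eq:KF}
F_{n-1}^\top=a\one^\top,\qquad F_n=a\one^\top,\qquad
(F_{n-1}^\top)'\one=F_n'\one\qquad\text{at } t_n.
\end{equation}
Here values at $t_n$ are one-sided limits. By \eqref{eq:values} and the
derivative of \eqref{eq:sums}, this holds if and only if, for some
$b\in\C^{s_n}$,
\begin{equation}\label{eq:KG}
G_{n-1}^\top=b\,\e^\top,\qquad G_n=b\,\e^\top,\qquad
s_{n-1}(G_{n-1}^\top)'\e=s_{n+1}G_n'\e\qquad\text{at } t_n.
\end{equation}
The matrices in question are
\[
G_{n-1}^\top=\begin{pmatrix}u&v_{n-1}^\top\\ v_n&w_{n-1}^\top\end{pmatrix},
\qquad
G_n=\begin{pmatrix}u&v_{n+1}^\top\\ v_n&w_n\end{pmatrix}.
\]
Condition \eqref{eq:KG} says precisely that their first columns are matched as
in \eqref{eq:match} and that all their other columns vanish at $t_n$. That is,
\begin{equation}\label{eq:split}
\begin{gathered}
u \text{ and } v_n \text{ satisfy \eqref{eq:match} at } t_n,\\
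v_{n-1},\ w_{n-1},\ v_{n+1} \text{ and } w_n \text{ vanish at } t_n.
\end{gathered}
\end{equation}
At the root the conditions are $F_0(0)=a\one^\top$ for some $a\in\C$, and
$F_0'(0)\one=0$. By \eqref{eq:values} and \eqref{eq:sums} again, they are
equivalent to
\begin{equation}\label{eq:root}
v_1(0)=0,\qquad u'(0)=0.
\end{equation}

Now sort \eqref{eq:split} and \eqref{eq:root} by function. They impose on $u$
the boundary conditions of $\rH_0$, on each entry of $w_n$ those of $\rh_n$, on
each entry of $v_n$ those of $\wth_n$, and nothing else. Moreover, $f$ vanishes
on all but finitely many edges if and only if $u$ has compact support in
$[0,\cL)$ and only finitely many $v_n$ and $w_n$ are nonzero.

Therefore the graph of $U\bH_0U^{-1}$ is the linear span of the mutually
orthogonal graphs of $\rH_0$ and of the copies of $\rh_n$ and $\wth_n$. Its
closure is the orthogonal sum of their closures. Since $\rh_n$ and $\wth_n$ are
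closed, this gives \eqref{eq:decomp}. An orthogonal sum of operators is reduced
by the spaces of its summands, so the first claim follows from
Lemma~\ref{lem:U}.
\end{proof}

\begin{remark}
Let us compare this with the original proof.
\begin{itemize}
\item[(i)] The equivalence of \eqref{eq:KF} and \eqref{eq:KG}, with its version
at the root, replaces the three invariance computations and the three
identifications of restricted operators in \cite[Lemmas 3.2--3.4]{kn}.
\item[(ii)] Orthogonality and completeness of the subspaces
\cite[Lemma 2.1]{kn} follow from the unitarity of $U$. The projection formulas
\cite[Lemma 2.2]{kn} and the sums over roots of unity are not needed, since
only the first column of $Q_n$ is ever specified.
\item[(iii)] The proof of \eqref{eq:decomp} does not use the subspaces
$\cF_{\sym}$, $\cF_n^0$ and $\cF_n$. We introduced them only to confirm that the
decomposition is the same as in \cite{kn}.
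\end{itemize}
\end{remark}

\section{Self-adjoint extensions}\label{sec:sa}

Only the summand $\rH$ in \eqref{eq:decomp} can fail to be self-adjoint. We
recall the classical facts about it (see \cite{wei,zet}). They hold for every
positive weight such that $\mu$ and $1/\mu$ are locally integrable on $[0,\cL)$.
The adjoint $\rH^*$ acts as $\tau$ on the functions $y\in L^2([0,\cL);\mu)$ for
which $y$ and $\mu y'$ are locally absolutely continuous on $[0,\cL)$,
$\tau y\in L^2([0,\cL);\mu)$, and $(\mu y')(0)=0$. Furthermore:
\begin{itemize}
\item[(A)] \emph{Limit point case.} If some solution of $\tau y=0$ is not in
$L^2([0,\cL);\mu)$, then $\rH$ is self-adjoint.
\item[(B)] \emph{Regular case.} Suppose that $\cL<\infty$ and
$\mu,1/\mu\in L^1(0,\cL)$. Then $y$ and $\mu y'$ have finite limits at $\cL$ for
every $y\in\dom(\rH^*)$, and $\rH$ has deficiency indices $(1,1)$. Its
self-adjoint extensions correspond bijectively to $\theta\in[0,\pi)$, and are
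the restrictions of $\rH^*$ given by
$\cos(\theta)\,y(\cL)+\sin(\theta)\,(\mu y')(\cL)=0$.
\end{itemize}

Parts (i) and (ii) of the next theorem are \cite[Theorem 4.1]{kn}. Part (iii) is
stated in \cite[Remark 4.2]{kn}.

\begin{theorem}\label{th:sa}
For every radially symmetric antitree $\cA$ the following hold.
\begin{itemize}
\item[(i)] $\bH$ is self-adjoint if and only if $\vol(\cA)=\infty$.
\item[(ii)] Let $\vol(\cA)<\infty$. Then $\bH$ has deficiency indices $(1,1)$.
For $f\in\dom(\bH^*)$ with spherical mean $u$, both $u$ and $\mu u'$ have finite
limits at $\cL$. The self-adjoint extensions of $\bH$ are exactly the
restrictions $\bH(\theta)$, $\theta\in[0,\pi)$, of $\bH^*$ to the functions with
\[
\cos(\theta)\,u(\cL)+\sin(\theta)\,(\mu u')(\cL)=0.
\]
\item[(iii)] If $\vol(\cA)<\infty$, then $\bH(0)$ is the Friedrichs extension of
$\bH$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:decomp}, $U\bH U^{-1}=\rH\oplus B$ with $B$ self-adjoint.
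Hence $U\bH^*U^{-1}=\rH^*\oplus B$, and $\bH$ and $\rH$ have the same deficiency
indices. The domain of any operator between $\rH\oplus B$ and $\rH^*\oplus B$
contains $\{0\}\oplus\dom(B)$. Such an operator therefore has the form
$T\oplus B$ with $\rH\subseteq T\subseteq\rH^*$, and it is self-adjoint exactly
when $T$ is.

If $\vol(\cA)=\infty$, the solution $y\equiv1$ of $\tau y=0$ is not in
$L^2([0,\cL);\mu)$, so (A) applies. If $\vol(\cA)<\infty$, then $\mu\ge1$ gives
\[
\int_0^\cL\frac{dt}{\mu(t)}\le\cL\le\int_0^\cL\mu(t)\,dt<\infty,
\]
so (B) applies. In view of \eqref{eq:mean}, this proves (i) and (ii).

For (iii), integration by parts gives $(\tau y,y)=\int\mu|y'|^2\,dt\ge0$ on the
domains of $\rH_0$, $\rh_n$ and $\wth_n$. Thus $\bH\ge0$. If $f\in\dom(\bH_0)$,
its spherical mean $u$ vanishes near $\cL$, and hence
\[
|u(t)|^2\le(\cL-t)\int_t^\cL|u'(s)|^2\,ds\le(\cL-t)\,(\bH_0f,f).
\]
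Every $f$ in the domain of the Friedrichs extension is an $L^2$-limit of
functions $f_k\in\dom(\bH_0)$ with $C:=\sup_k(\bH_0f_k,f_k)<\infty$. A
subsequence of their spherical means converges almost everywhere to the
spherical mean $u$ of $f$. Hence $|u(t)|^2\le C(\cL-t)$, and so $u(\cL)=0$. Thus
the Friedrichs extension is contained in $\bH(0)$. Both operators are
self-adjoint, so they are equal.
\end{proof}

\begin{remark}
Radial symmetry cannot be dropped from Theorem~\ref{th:sa}. Without it, the
deficiency indices of a metric antitree can equal any positive integer or be
infinite \cite[Section 7]{kmn}.
\end{remark}

\end{document}
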